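# Directional Detection of Dark Matter using the Vacancy–Interstitial Dipole of Crystal Damage

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose to read the direction of a nuclear recoil in a crystal from the sum of the interstitial positions minus the sum of the vacancy positions. This vector is the time integral of the momentum of the collision cascade, divided by the atomic mass. For any binary collision cascade in an amorphous monatomic target, we show that its mean lies along the initial recoil and that its fluctuations are controlled by the spread of a single slowing-down time. We then compute its first four moments exactly for diamond, using Lindhard's inverse-square cross-section and constant electronic stopping. In this model a 10 keV recoil is assigned the correct sense with probability at least 98.9%, with no events discarded. The published benchmark at this energy, based on the shape of simulated damage, is about 70% efficiency at a 5% false positive rate. Our error bound stays below 5% with a readout error equivalent to 1 nm per defect coordinate or, with ideal readout and no electronic stopping, at 2 keV. The method requires a readout that distinguishes vacancies from interstitials, which has yet to be demonstrated for a full cluster.

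## I. Introduction

Searches for Weakly Interacting Massive Particles (WIMPs) are beginning to be limited by solar neutrinos, which produce the same kind of nuclear recoil as dark matter. The two can be separated by the direction of the recoil [1]. Since both scatter rarely, one would like to measure this direction in a dense target.

Rajendran, Zobrist, Sushkov, Walsworth and Lukin [2] proposed doing so in diamond. The recoil leaves a cluster of vacancies and interstitials, which is mapped using nitrogen vacancy (NV) centers. The sense of the track is inferred by comparing the numbers of defects in its first and last thirds. From TRIM simulations with exactly known defect positions, they found an efficiency of about 70% at a 5% false positive rate for 10 keV recoils. This remained the reference figure as the readout was developed [3, 4].

Recently Ang et al. [5] applied machine learning to simulated NV centers formed by annealing a track. They reached efficiencies of 95% at 800 keV and 96% at 100 keV, at a false positive rate of about 5% or less. At 10 keV they expect only about four such centers, and describe reconstruction from them as challenging.

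These methods use the shape of the damage, which is blurred by deflections of the recoiling atom and by secondary recoils. Here we use the fact that the two effects balance: the momentum lost in a deflection is carried by the secondary. Counting interstitials and vacancies with opposite signs adds up the motion of all the atoms and retains this balance. We call the resulting vector the Frenkel dipole.

Related quantities are familiar in ion-beam physics. The mean momentum deposited by a cascade was studied in [6], and the mean total displacement of the atoms enters theories of surface patterning [7]. Our moment calculation follows the method of Winterbon, Sigmund and Sanders [8]. To our knowledge, the use of the dipole to find the direction of a single event is new, as are the fluctuation identity and error bounds below.

Section II derives the general properties of the dipole, and Section III describes its use in a detector. Section IV treats the measurement and proves the bounds on its efficiency. No simulations are used.

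## II. Crystal Damage

Consider a monatomic crystal in which a recoil has left $N$ vacancies and $N$ interstitials. The Frenkel dipole is

$$
\mathbf D=\sum_{\rm interstitials}\mathbf x-\sum_{\rm vacancies}\mathbf x
=\sum_{\rm atoms}(\mathbf x_{\rm final}-\mathbf x_{\rm initial})
=\frac1M\int \mathbf P\,dt .
\tag{1}
$$

Here $M$ is the atomic mass and $\mathbf P$ is the total momentum of the moving atoms. We assign atoms to unrelaxed positions. The second equality holds because a site that is vacated and then refilled appears once with each sign.

Thus $\mathbf D$ is independent of the origin and is unaffected by replacement collisions. Measuring it does not require knowing which interstitial came from which vacancy, or where the track began.

We describe the cascade by a finite binary tree of straight flights, with lengths $\ell_k\ge0$ and directions $\mathbf n_k$, so that $\mathbf D=\sum_k\ell_k\mathbf n_k$. The first flight has direction $\mathbf n_0$. An elastic collision between equal masses turns a flight along $\mathbf n$ into two flights along

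$$
\mathbf n'=c\,\mathbf n+s\,\mathbf e,\qquad \mathbf n''=s\,\mathbf n-c\,\mathbf e .
\tag{2}
$$

Here $c=\cos\theta$ and $s=\sin\theta$, with $0<\theta<\pi/2$, and $\mathbf e$ is a unit vector perpendicular to $\mathbf n$. A struck atom that stays on its site is a flight of zero length.

Let the *history* $H$ consist of the tree, the lengths and the angles $\theta$. Our only statistical assumption is that, given $H$, the azimuths of the vectors $\mathbf e$ are independent and uniform. This holds in a homogeneous amorphous target for any potential, electronic stopping and displacement threshold. It is the structure of a full-cascade TRIM calculation [9], apart from offsets smaller than an interatomic distance at each collision.

Give the first flight the amplitude $A_0=1$, and give the daughters of a flight with amplitude $A$ the amplitudes $A'=cA$ and $A''=sA$. Then

$$
A\mathbf n=A'\mathbf n'+A''\mathbf n'',\qquad A^2=A'^2+A''^2 .
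\tag{3}
$$

The weights $A_j^2$ of the terminal flights $j$ therefore sum to one. For each terminal flight define

$$
\Lambda_j=\sum_{k\preceq j}\frac{\ell_k}{A_k},
$$

where the sum runs over $j$ and its ancestors. Without inelastic losses, $A_j^2$ is the fraction of the initial energy that ends in flight $j$. In that case $\Lambda_j$ is the time at which this flight ends, multiplied by the initial speed.

Write $\overline{\Lambda^p}=\sum_jA_j^2\Lambda_j^p$ and $V=\overline{\Lambda^2}-\bar\Lambda^2$. These depend only on $H$. We claim that for every unit vector $\mathbf u$ and every $y>0$,

$$
\mathbb E[\mathbf D\,|\,H]=\bar\Lambda\,\mathbf n_0,\qquad
\mathbb E\big[|\mathbf D|^2\,\big|\,H\big]=\overline{\Lambda^2},
\tag{4}
$$

$$
\Pr\big[(\mathbf D-\bar\Lambda\mathbf n_0)\cdot\mathbf u\ge y\,\big|\,H\big]\le e^{-y^2/V}.
\tag{5}
$$

In particular, a given history produces the wrong sense with probability at most $\exp(-\bar\Lambda^2/V)$.

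To prove this, iterate Eq. (3) to write $A_k\mathbf n_k$ as the sum of $A_j\mathbf n_j$ over the terminal descendants of $k$. This gives

$$
\mathbf D=\sum_j\Lambda_jA_j\mathbf n_j .
$$

Let $L_k$ be the average of $\Lambda_j$ over those descendants, with weights $A_j^2/A_k^2$. Then $L_0=\bar\Lambda$, and $L=c^2L'+s^2L''$ at each collision. Setting $b=Acs\,(L'-L'')$, Eq. (2) gives

$$
L'A'\mathbf n'+L''A''\mathbf n''-LA\mathbf n=b\,\mathbf e,\qquad
(L'A')^2+(L''A'')^2-(LA)^2=b^2 .
$$

Both expressions telescope when summed over the collisions:

$$
\mathbf D=\bar\Lambda\,\mathbf n_0+\sum_kb_k\mathbf e_k,\qquad \sum_kb_k^2=V .
\tag{6}
$$

Now fix $H$, and hence every $b_k$, and reveal the azimuths with parents before daughters. At its turn, each $\mathbf e_k$ is uniform on a unit circle. The terms $b_k\mathbf e_k$ are therefore martingale increments, which proves Eq. (4).

The conditional mean of $\exp(\lambda b_k\mathbf e_k\cdot\mathbf u)$ is at most $I_0(\lambda b_k)\le\exp(\lambda^2b_k^2/4)$, where $I_0$ is the modified Bessel function. As in the Azuma–Hoeffding inequality [10], we multiply these bounds and apply Markov's inequality with $\lambda=2y/V$. This proves Eq. (5).

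If all the $\Lambda_j$ were equal, $\mathbf D$ would point exactly along $\mathbf n_0$, however strongly the atoms scattered. Direction is lost only because different parts of the cascade stop at different times.

## III. Concept

We keep the detector of [2–4]. An event is first registered and located to within a millimeter by charge, light or phonon collection. The damage is then located optically to within a micron. We change only the last step, in which we measure $\mathbf D$ and report $\mathbf D/|\mathbf D|$ as the recoil direction.

No track axis is fitted and no event is discarded. Following [5], the efficiency is the fraction of all events assigned the correct sense, and the false positive rate is the fraction assigned the wrong one. For our rule the false positive rate is

$$
p=\Pr[\mathbf D\cdot\mathbf n_0\le0],
$$

and the efficiency is $1-p$.

A 10 keV recoil in diamond leaves about 50 vacancies [3, 5]. In the model of Section IV B its mean dipole is 23–25 nm, so the centroids of the two species are about 0.5 nm apart. We will show that $p\le1.1\%$ if $\mathbf D$ is known exactly, and that $p\le4.7\%$ if each component has a Gaussian error of about 10 nm.

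## IV. Nanoscale Probe of the Frenkel Dipole

### A. Measurement Process

One way to obtain $\mathbf D$ is to locate and label every defect. Independent errors $\sigma_x$ in each coordinate give an error $\sigma_D=\sqrt{2N}\,\sigma_x$ in each component of the dipole. For $N=50$, an error $\sigma_D=10$ nm corresponds to $\sigma_x=1$ nm.

Color-center electrometry has located a single charge to about 5 nm [11], and sub-nanometer resolution has been reported for nearby charge traps [12]. Applying such methods to a hundred defects of two species would be a substantial extension.

A second way avoids resolving the cluster. Suppose a linear probe responds to vacancies and interstitials with fixed strengths $g_V$ and $g_I$. The weighted centroid that it sees is

$$
\mathbf X=\bar{\mathbf x}_V+\kappa\,\frac{\mathbf D}{N},\qquad \kappa=\frac{g_I}{g_V+g_I},
$$

where $\bar{\mathbf x}_V$ is the centroid of the vacancies. Two probes with different $\kappa$ give

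$$
\mathbf D=N\,\frac{\mathbf X_1-\mathbf X_2}{\kappa_1-\kappa_2}.
\tag{7}
$$

The direction requires only the sign of $\kappa_1-\kappa_2$. Strain could be one probe, and a vacancy-selective optical or spin signal the other. Only first moments of the defect distribution are needed, but $(\mathbf X_1-\mathbf X_2)/(\kappa_1-\kappa_2)$ must be measured to about 0.2 nm. A single weighted centroid is not enough.

### B. Estimated Efficiency

**Model.** We use Lindhard's inverse-square cross-section, the standard approximation for reduced energies $0.08\lesssim\epsilon\lesssim2$ [8, 13]. An atom of energy $E$ transfers a fraction $t=s^2$ of its energy at a rate per unit length

$$
\frac{S_n}{2E}\,d\nu,\qquad d\nu=t^{-3/2}dt,\qquad 0<t<1 .
\tag{8}
$$

The nuclear stopping power $S_n$ is constant and equals 0.327 in reduced units. For carbon in diamond, the screening length is 0.0182 nm, the energy unit is 5.69 keV and the density is $176\ {\rm nm}^{-3}$. Hence $S_n\simeq342$ eV/nm, and an initial energy $E_0=10$ keV corresponds to $\epsilon=1.76$.

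We take the electronic stopping to be a constant $S_e=\eta S_n$. The Lindhard–Scharff law [13] gives $S_e/S_n=0.514\sqrt{E/10\ {\rm keV}}$, whose average from 0 to 10 keV is 0.34. We use $\eta=1/3$, and also give results for $\eta=0$.

An atom with energy at or below $E_d=43$ eV [5, 14] stays where it is. We neglect binding energy. Soft collisions are regulated by requiring $t>t_0$. The argument holds for each small $t_0$, and we quote the limits of the bounds as $t_0\to0$, where all the integrals below converge.

**Moments.** We first set $E_d=0$ and call the resulting dipole $\mathbf D_0$. Measure energy in units of $E_0$ and length in units of $2E_0/S_n$, which is 58.4 nm at 10 keV. We will need

$$
I(a)=\int(1-c^{2a}-s^{2a})\,d\nu=\frac{2\sqrt\pi\,\Gamma(a+1)}{\Gamma(a+\frac12)}-2-\frac1{a-\frac12},
$$

$$
\int c^as^b\,d\nu=B\!\left(\frac{b-1}2,\frac a2+1\right).
\tag{9}
$$

The weighted distribution of $\Lambda$ is sampled by following the two daughters with probabilities $c^2$ and $s^2$. This is the tagged fragment of fragmentation theory [15]. Lengths scale with energy, so following the first daughter multiplies the remaining $\Lambda$ by $c^2/c=c$, and following the second multiplies it by $s$. Conditioning on the first infinitesimal step gives

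$$
\big[2\eta k+I(1+k/2)\big]\,\mathbb E\,\overline{\Lambda^k}=k\,\mathbb E\,\overline{\Lambda^{k-1}} .
\tag{10}
$$

All these moments are finite. Applying Eq. (5) to the part of the cascade beyond a given generation shows that $\mathbf D_0$ is the limit of finite-tree dipoles and has finite moments of every order. Its mean is $f\mathbf n_0$, where

$$
\frac1f\equiv w=2\eta+\frac{3\pi}2-3 .
$$

For $\eta=1/3$ and $E_0=10$ keV, this gives $f=24.6$ nm.

For a cascade started with energy $E$ and direction $\mathbf n$, scaling and rotational symmetry give

$$
\mathbb E(\mathbf D_0\cdot\mathbf u)^k=E^km_k(\mu),\qquad \mu=\mathbf n\cdot\mathbf u .
$$

In a first step $dx$, the projection grows by $\mu\,dx$ and the energy falls by $2\eta\,dx$. With probability $d\nu\,dx/E$, the cascade splits into two independent cascades. Therefore

$$
2\eta k\,m_k+\int\big\langle m_k(\mu)-c^{2k}m_k(\mu')-s^{2k}m_k(\mu'')\big\rangle d\nu
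=k\mu\,m_{k-1}+\sum_{j=1}^{k-1}\binom kj\int c^{2j}s^{2k-2j}\big\langle m_j(\mu')\,m_{k-j}(\mu'')\big\rangle d\nu .
\tag{11}
$$

Here $m_0=1$, the brackets denote the azimuthal average, and

$$
\mu'=c\mu+s\sqrt{1-\mu^2}\cos\phi,\qquad \mu''=s\mu-c\sqrt{1-\mu^2}\cos\phi .
$$

Expand $m_k=f^k\sum_lM_{kl}P_l(\mu)$ in Legendre polynomials. Since $\langle P_l(\mu')\rangle=P_l(c)P_l(\mu)$, and similarly for $\mu''$, the left side of Eq. (11) is diagonal. Writing $P_l(x)=\sum_ia_{li}x^i$, its eigenvalues are

$$
\Omega_{kl}=2\eta k+\omega_{kl},\qquad \omega_{kl}=\sum_ia_{li}\,I(k+i/2).
$$

The right side requires four averages, in which $P_l$ without an argument means $P_l(\mu)$:

$$
\begin{aligned}
\langle P_1(\mu')P_1(\mu'')\rangle&=cs\,P_2,\\
\langle P_1(\mu')P_2(\mu'')\rangle&=-\tfrac15c\,P_1+\tfrac32c\,(s^2-\tfrac15)P_3,\\
\langle P_1(\mu')P_3(\mu'')\rangle&=-\tfrac37cs\,P_2+\tfrac52cs\,(s^2-\tfrac37)P_4,\\
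\langle P_2(\mu')P_2(\mu'')\rangle&=-\tfrac1{10}-\tfrac17P_2+\tfrac94(c^2s^2-\tfrac4{35})P_4 .
\end{aligned}
$$

Exchanging $\mu'$ and $\mu''$ exchanges $c$ and $s$. Performing the integrals with Eq. (9), we obtain $M_{11}=1$ and

$$
\begin{aligned}
\Omega_{20}M_{20}&=\tfrac23w,\\
\Omega_{22}M_{22}&=\tfrac43w+\tfrac45,\\
\Omega_{31}M_{31}&=3w\,(M_{20}+\tfrac25M_{22})+(1+\tfrac{3\pi}{16})(M_{20}-\tfrac15M_{22}),\\
\Omega_{33}M_{33}&=\big[\tfrac95w+\tfrac92(\tfrac{7\pi}{640}+\tfrac{11}{60})\big]M_{22},\\
\Omega_{40}M_{40}&=\tfrac43wM_{31}+\tfrac{32}{35}(M_{20}^2-\tfrac1{10}M_{22}^2),\\
\Omega_{42}M_{42}&=w\,(\tfrac83M_{31}+\tfrac{12}7M_{33})+\tfrac{344}{315}(M_{31}-\tfrac37M_{33})+\tfrac{32}{35}(\tfrac12M_{20}M_{22}-\tfrac17M_{22}^2),\\
\Omega_{44}M_{44}&=(\tfrac{16}7w+\tfrac{136}{147})M_{33}+\tfrac{1872}{13475}M_{22}^2 .
\end{aligned}
\tag{12}
$$

The values are listed in Table I.

| $kl$ | $\omega_{kl}$ | $M_{kl}$, $\eta=0$ | $M_{kl}$, $\eta=1/3$ |
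|---|---|---|---|
| 20 | 2.666667 | 0.428097 | 0.396509 |
| 22 | 4.666667 | 0.660683 | 0.662012 |
| 31 | 4.538901 | 0.887245 | 0.786002 |
| 33 | 6.894807 | 0.389227 | 0.391628 |
| 40 | 5.028571 | 0.428232 | 0.337472 |
| 42 | 6.342857 | 0.954320 | 0.812646 |
| 44 | 8.985281 | 0.216375 | 0.219090 |

*Table I. Coefficients of the dipole moments.*

As a check, $\mathbb E|\mathbf D_0|^2/f^2=3M_{20}=2w/\Omega_{20}$, in agreement with Eqs. (4) and (10).

The normalized projection $X=\mathbf D_0\cdot\mathbf n_0/f$ has moments $\mathbb EX^k=\sum_lM_{kl}$. Its mean is 1. Its standard deviation $\sigma$, skewness $\alpha_3$ and kurtosis $\alpha_4$ are

$$
(\sigma,\alpha_3,\alpha_4)=
\begin{cases}
(0.29796,\ 0.383,\ 3.263), & \eta=0,\\
(0.24191,\ 0.146,\ 2.866), & \eta=1/3 .
\end{cases}
\tag{13}
$$

**Displacement threshold.** We now restore $E_d$. Couple the two models by letting every stopped atom continue as a cascade without threshold. Averaging over these continuations, with the physical cascade $\mathcal F$ fixed, gives

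$$
\mathbb E[\mathbf D_0\,|\,\mathcal F]=\mathbf D+\mathbf R,\qquad \mathbf R=\sum_jf\,\frac{E_j}{E_0}\,\mathbf n_j ,
$$

where $E_j\le E_d$ are the energies of the stopped atoms.

The vector $\mathbf R$ is itself the dipole of the physical tree, with length $fE_j/E_0$ assigned to each terminal flight and zero to the others. Collisions multiply $A^2$ and $E$ by the same factor, while electronic stopping lowers only $E$. Thus $A_j^2\ge E_j/E_0$, and the quantities $\Lambda_j$ for $\mathbf R$ satisfy

$$
0\le\frac{\Lambda_j}f\le\rho,\qquad \rho=\sqrt{E_d/E_0}.
$$

It follows that the mean physical dipole lies between $(1-\rho)f$ and $f$.

If the weighted mean of $\Lambda_j/f$ is $m$, its weighted variance is at most $m(\rho-m)$. For $\delta>\rho$ we have

$$
\rho^2(\delta-m)^2-4\delta(\delta-\rho)\,m(\rho-m)=\big[\rho\delta-(2\delta-\rho)m\big]^2\ge0 .
$$

Equation (5) then gives, for every history,

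$$
\Pr[\mathbf R\cdot\mathbf n_0>\delta f]\le G\equiv\exp\!\left[-\frac{4\delta(\delta-\rho)}{\rho^2}\right].
\tag{14}
$$

A wrong sense requires either this event or $\tilde X\le\delta$, where $\tilde X=\mathbb E[X|\mathcal F]$.

**Error bound.** We bound the second possibility by the Chebyshev–Markov method [16]. Set

$$
Y=\frac{X-1}\sigma,\qquad z=\frac{1-\delta}\sigma,\qquad h(y)=y^2-\alpha_3y-1 .
$$

The variables $1$, $Y$ and $h(Y)$ are orthogonal, and $\mathbb Eh(Y)^2=\Delta\equiv\alpha_4-\alpha_3^2-1$. Define

$$
q(y)=\frac1K\left[1-zy+\frac{h(-z)h(y)}\Delta\right],\qquad
K=1+z^2+\frac{(z^2+\alpha_3z-1)^2}\Delta .
$$

Then $q(-z)=1$ and $\mathbb Eq(Y)^2=1/K$. In our cases $z>1$ and $\alpha_3>0$, so $q$ is convex and is decreasing for $y\le-z$.

The function $\max(q,0)^2$ is therefore convex, is at most $q^2$, and is at least 1 for $y\le-z$. Conditional Jensen's inequality gives $\Pr[\tilde X\le\delta]\le1/K$. Combining this with Eq. (14), we arrive at

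$$
\boxed{\;p\le\frac1K+G\;}
\tag{15}
$$

Table II evaluates this bound. No Gaussian approximation has been made.

| $E_0$ | $\eta$ | $\delta$ | $K\ge$ | $G\le$ | False positives $\le$ | Efficiency $\ge$ |
|---|---|---|---|---|---|---|
| 10 keV | 1/3 | 0.13 | 98.0 | 0.042% | **1.1%** | **98.9%** |
| 10 keV | 0 | 0.13 | 44.8 | 0.042% | 2.3% | 97.7% |
| 3 keV | 0 | 0.22 | 30.0 | 0.22% | 3.6% | 96.4% |
| 2 keV | 0 | 0.26 | 24.8 | 0.42% | 4.5% | 95.5% |

*Table II. Bounds for ideal readout with $E_d=43$ eV and no event cut. The 10 keV benchmark of [2] is about 70% efficiency at 5% false positives.*

**Readout error.** Suppose each component of $\mathbf D$ is measured with an independent Gaussian error of standard deviation $0.4f$. This is 9.8 nm for $E_0=10$ keV and $\eta=1/3$. With $\Phi$ the standard normal distribution function, Eq. (14) gives

$$
p\le G+\mathbb E\,\Phi\!\left(-\frac{\tilde X-\delta}{0.4}\right).
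$$

For all real $y$,

$$
\Phi(-y/0.4)\le0.008+\tfrac12(1-y)^2 .
$$

Indeed, the right side minus the left is convex, then concave, then convex. Its two local minima lie near $y=0.003$ and $y=0.935$, where its values are 0.008 and 0.0004.

Since $\mathbb E\tilde X=1$ and ${\rm Var}\,\tilde X\le\sigma^2$, taking $\delta=0.13$ gives

$$
p\le G+0.008+\tfrac12(\sigma^2+\delta^2)<4.7\% .
\tag{16}
$$

The efficiency thus exceeds 95% even with this readout error.

**Velocity-dependent stopping.** We can test the use of constant $S_e$ against the Lindhard–Scharff law, $S_e/S_n=\gamma\sqrt{E/E_0}$ with $\gamma=0.514$. We again take $E_d=0$.

In our units, with speed $\sqrt E$, all momenta decay in time $\tau$ as $e^{-\gamma\tau}$, and the collision rate per unit time is inversely proportional to momentum. Multiplying momenta by $e^{\gamma\tau}$ and using the time $T=(e^{\gamma\tau}-1)/\gamma$ maps the cascade exactly onto the one with $\eta=0$. For a tagged line ending at time $\tau$,

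$$
\Lambda=\int_0^\tau e^{-\gamma\tau'}d\tau'=\frac T{1+\gamma T}.
$$

By Eq. (10), the first four moments of $T$ are 0.58398, 0.43798, 0.38754 and 0.38754. Jensen's inequality, applied with weight $T$, gives

$$
\mathbb E\Lambda\ge\frac{\mathbb ET}{1+\gamma\,\mathbb ET^2/\mathbb ET}>0.421 .
$$

The constant-stopping value is $f=0.420$.

For the fluctuations, Eq. (4) and the choice $k=\gamma+3/2$ give

$$
1-\frac{|\mathbb E\mathbf D_0|^2}{\mathbb E|\mathbf D_0|^2}
=\min_k\mathbb E(1-k\Lambda)^2
\le\mathbb E\,\frac{(1-3T/2)^2}{(1+\gamma T)^2}.
$$

The quantities $B_i=\mathbb E[T^i(1-3T/2)^2]$ for $i=0,1,2$ are 0.23353, 0.14199 and 0.14733. The function $(1+\gamma T)^{-2}$ has a negative third derivative. It therefore lies below the quadratic that meets it at $T=0$ and is tangent to it at $T=B_2/B_1$. The last expectation is then at most

$$
B_0-\frac{B_1^2}{B_2}\left[1-\frac1{(1+\gamma B_2/B_1)^2}\right]<0.155 .
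$$

The total variance of the dipole, divided by its squared mean, is thus below 0.184. For constant stopping it is $3M_{20}-1=0.190$. Our model is slightly conservative in both the mean and the total relative variance. This checks the first two moments, but does not prove Table II for the velocity-dependent law.

### C. Preparation and Backgrounds

The remarks in this subsection are estimates and are not part of the bounds above.

The dipole must be read before annealing, which lets the interstitials escape or recombine far from where they stopped. Recombination of a close pair changes $\mathbf D$ only by the separation of that pair. Thermal migration of interstitials is slow at room temperature, but electronic excitation can enhance it [17], so the readout light is a possible source of error. Unbiased hops of 0.25 nm would exhaust the 10 nm allowance after roughly a hundred hops per interstitial.

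The inverse-square model is unreliable for the slowest recoils, whose ranges are comparable to the lattice spacing. Random errors of 0.5 nm in each of 50 pair separations would add about 2 nm to each component of $\mathbf D$, well within the allowance. Channeling and the directional dependence of $E_d$ are absent from our model, as they are from TRIM. They would have to be assessed by lattice simulations or ion implantation.

The most demanding requirement is completeness. Missing a whole close pair is harmless, but missing one member introduces an error comparable to the size of the cluster. If a fraction $\varepsilon$ of the defects is missed at random, a centroid estimate of $\mathbf D$ acquires a variance of about $2N\varepsilon r^2$ per component, where $r$ is the rms extent of the cluster. For $r=5$–$10$ nm, the allowance corresponds to missing 1–4% of the defects. Unpaired defects present before the event have a similar effect.

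## V. Conclusion

The difference between the interstitial and vacancy distributions records the momentum of a recoil. Equations (4) and (5) make this precise for any amorphous equal-mass binary collision cascade. In the inverse-square model of diamond, the Frenkel dipole gives the sense of a 10 keV recoil with at least 98.9% efficiency and at most 1.1% false positives. This improves both figures of the 10 keV benchmark [2], and exceeds the efficiencies reported at ten to eighty times that energy [5].

The comparison concerns the information stored in the damage. Our numerical bounds are proved for an analytic model, whereas [2, 5] use simulations, and [5] works with the much sparser signal that survives annealing. Our estimator also needs to know the species of the defects. It can be tested directly on existing simulated tracks that list both vacancies and interstitials. If that test agrees, a species-sensitive readout would make nearly every 10 keV recoil usable for directional detection in a solid.

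## References

[1] S. E. Vahsen, C. A. J. O'Hare and D. Loomba, "Directional recoil detection," arXiv:2102.04596.

[2] S. Rajendran, N. Zobrist, A. O. Sushkov, R. Walsworth and M. Lukin, Phys. Rev. D **96**, 035009 (2017), arXiv:1705.09760.

[3] M. C. Marshall et al., Quantum Sci. Technol. **6**, 024011 (2021), arXiv:2009.01028.

[4] R. Ebadi et al., "Directional detection of dark matter using solid-state quantum sensing," arXiv:2203.06037.

[5] D. G. Ang et al., "Multi-scale reconstruction of single-ion damage tracks in diamond via nitrogen-vacancy centers," arXiv:2606.23621.

[6] J. B. Sanders, thesis, Leiden University (1968); U. Littmark and P. Sigmund, J. Phys. D **8**, 241 (1975).

[7] G. Carter and V. Vishnyakov, Phys. Rev. B **54**, 17647 (1996); S. A. Norris et al., Nat. Commun. **2**, 276 (2011).

[8] K. B. Winterbon, P. Sigmund and J. B. Sanders, Mat. Fys. Medd. Dan. Vid. Selsk. **37**, no. 14 (1970).

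[9] J. F. Ziegler, M. D. Ziegler and J. P. Biersack, Nucl. Instrum. Methods B **268**, 1818 (2010).

[10] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963); K. Azuma, Tôhoku Math. J. **19**, 357 (1967).

[11] T. Mittiga et al., "Imaging the local charge environment of nitrogen-vacancy centers in diamond," arXiv:1809.01668.

[12] G. Pieplow et al., "Quantum electrometer for time-resolved material science at the atomic lattice scale," arXiv:2401.14290.

[13] J. Lindhard, M. Scharff and H. E. Schiøtt, Mat. Fys. Medd. Dan. Vid. Selsk. **33**, no. 14 (1963); J. Lindhard, V. Nielsen and M. Scharff, ibid. **36**, no. 10 (1968).

[14] J. Koike, D. M. Parkin and T. E. Mitchell, Appl. Phys. Lett. **60**, 1450 (1992).

[15] J. Bertoin, *Random Fragmentation and Coagulation Processes* (Cambridge University Press, 2006).

[16] N. I. Akhiezer, *The Classical Moment Problem* (Oliver and Boyd, 1965).

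[17] M. E. Newton et al., Diamond Relat. Mater. **11**, 618 (2002).
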